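\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\af}{\mathrm{af}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\q}{\mathrm{qSchubert}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\begin{document}

\title{Quantum Schubert positivity and total positivity}
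\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex algebraic group, and let $X$ be the centralizer of a principal nilpotent in the Langlands dual group. Lam and Rietsch proved that three notions of positivity on $X$ agree. They conjectured that a fourth, positivity of the quantum Schubert classes of $G/B$, agrees with them too.

We prove this conjecture in every type other than $G_2$, and we show that it is false in type $G_2$. We also answer the same question for all partial flag varieties. A real point of $\Spec qH^*(G/P)$ at which all Schubert classes are positive has positive quantum parameters, and so lies in the totally nonnegative part of $X$, unless $G/P$ is the full flag variety or the adjoint variety of $G_2$. In each of these two cases the Schubert positive locus has exactly one further component, which we parametrize.
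\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over $\C$, split over $\R$, and let $X\subset G^\vee$ be the stabilizer of a standard principal nilpotent. By work of Ginzburg \cite{Gin} and Peterson \cite{Pet}, the regular functions on $X$ form the homology ring of the affine Grassmannian $\Gr_G$. In Peterson's theory $X$ is also a union of strata $X_P$, whose coordinate rings are the quantum cohomology rings $qH^*(G/P)$ with the quantum parameters inverted.

Lam and Rietsch \cite[Theorem 7.1]{LR} compared four subsets of $X(\R)$. The first is the totally positive part $X_{>0}$ in the sense of Lusztig \cite{Lus}. The others are the sets $X^\af_{>0}$, $X^\MV_{>0}$ and $X^\q_{>0}$ on which the affine Schubert classes, the classes of the Mirkovi\'c--Vilonen cycles, and the quantum Schubert classes of $G/B$, respectively, are positive. They proved that
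\[
X_{>0}=X^\af_{>0}=X^\MV_{>0}\subseteq X^\q_{>0},
\]
and conjectured that the last inclusion is an equality \cite[Conjecture 7.2]{LR}. The conjecture amounts to the assertion that positivity of the Schubert classes forces positivity of the quantum parameters. In this form it makes sense for every $G/P$.

In type $A$ the assertion is due to Rietsch \cite{Rie}, and for $G/B$ in type $C$ it is proved in \cite[Appendix A]{LR}. Cheong \cite{Che} studied the relation between Schubert positivity and total positivity for Lagrangian and maximal orthogonal Grassmannians. Later work in general type, such as that of Chow \cite{Chow} on Schubert positive points and of Abe, Gui and Zeng \cite{AGZ} on the totally nonnegative Peterson variety, concerns the region where the quantum parameters are already positive or nonnegative. We know of no earlier proof of the conjecture outside types $A$ and $C$.

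Our first main theorem (Theorem \ref{t:main}) proves the assertion for all $G/P$ with two exceptions, both in type $G_2$. In particular all four notions of positivity agree whenever $G$ is not of type $G_2$. Our second main theorem (Theorem \ref{t:G2}) shows that the exceptions are real, and finds all the counterexamples. For instance $\Spec qH^*(G_2/B)$ has a rational point with quantum parameters $-1/8$ and $243/8$ at which all twelve Schubert classes are positive.

The proof goes as follows. If a product of two Schubert classes involves only one monomial in the quantum parameters, then this monomial is positive at every Schubert positive point. This is a variant of the idea used in \cite[Appendix A]{LR}, and we look for enough products of this kind. When $G$ has nontrivial center they are supplied at once by the formula of Chaput, Manivel and Perrin \cite{CMP} for the Seidel representation.

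The main work is in types $E_8$ and $F_4$, where the Seidel representation is trivial. There we start from the formula of Lam and Shimozono \cite{LS} for multiplication by the Schubert class of the reflection in the highest root. It expresses certain Schubert classes, divided by monomials in the quantum parameters, as differences whose signs are not evident. We multiply these differences by one well chosen Schubert class, and control the quantum corrections using a theorem of Leung and Li \cite{LL2}. In type $G_2$ one quantum correction of unknown sign survives, and we compute the Schubert positive locus directly.

\section{Preliminaries and notation}

We fix a Borel subgroup $B$ of $G$ and a maximal torus in it. The roots are $\Delta=\Delta_+\sqcup\Delta_-$, with simple roots $\al_i$ for $i\in I=\{1,\dots,n\}$. We number them as in Bourbaki, except that in type $G_2$ we take $\al_1$ to be long. The fundamental weights and coweights are $\omega_i$ and $\omega_i^\vee$. The coroot lattice is $Q^\vee$, and $\height(\la)$ is the sum of the coefficients of $\la\in Q^\vee$ in the simple coroots. The highest root is $\theta$, and we write $\theta^\vee=\sum_i m_i\al_i^\vee$. All $m_i$ are positive.

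The Weyl group $W$ has simple reflections $s_i$, reflections $r_\gamma$, length function $\ell$ and longest element $w_0$. We put $\Inv(w)=\{\gamma\in\Delta_+\mid w\gamma\in\Delta_-\}$. We call $i$ a right descent of $w$ if $ws_i<w$, and a left descent if $s_iw<w$.

Throughout, $P\supseteq B$ is a proper parabolic subgroup. Its Levi factor has simple roots indexed by $I_P$, root system $\Delta_P$, coroot lattice $Q_P^\vee$ and Weyl group $W_P$. We set $I^P=I\setminus I_P$. The minimal representative of $wW_P$ is $\pi_P(w)$, and $W^P=\pi_P(W)$. Finally
\[
\ell_P(w)=\ell(w)-\ell(\pi_P(w))=|\Inv(w)\cap\Delta_P|.
\]

\section{The quantum cohomology ring of $G/P$}

\subsection{The Schubert basis}
The ring $qH^*(G/P)$ is free over $\C[q_i\mid i\in I^P]$, with basis the Schubert classes $\si_w^P$ for $w\in W^P$. Its structure constants are nonnegative integers. We write $\si^P_w=\si^P_{\pi_P(w)}$ for arbitrary $w\in W$, and $\si_w=\si_w^B$.

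Let $R_P$ be the ring obtained by inverting the $q_i$. For $\la=\sum\la_i\al_i^\vee\in Q^\vee$ put $q^\la=\prod_{i\in I^P}q_i^{\la_i}\in R_P$. The grading is given by $\deg\si_w^P=\ell(\pi_P(w))$ and $\deg q^\la=\sum_{\gamma\in\Delta_+\setminus\Delta_P}\ip{\gamma,\la}$. We call $d\in Q^\vee$ an \emph{exponent} of $\zeta\in R_P$ if some $q^d\si_w^P$ has nonzero coefficient in $\zeta$. This depends only on $d$ modulo $Q_P^\vee$.

The quantum Chevalley formula \cite{Pet,FW} states that for $i\in I^P$ and $w\in W^P$,
\begin{equation}\label{e:Chev}
\si^P_{s_i}\si^P_w=\sum_\gamma\ip{\omega_i,\gamma^\vee}\,\si^P_{wr_\gamma}+\sum_\gamma\ip{\omega_i,\gamma^\vee}\,q^{\gamma^\vee}\si^P_{wr_\gamma}.
\end{equation}
Here $\gamma\in\Delta_+\setminus\Delta_P$. In the first sum $wr_\gamma$ lies in $W^P$ and has length $\ell(w)+1$. In the second sum $\ell(\pi_P(wr_\gamma))=\ell(w)+1-\deg q^{\gamma^\vee}$.

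\subsection{Two product formulas}

\begin{thm}[{Chaput, Manivel and Perrin \cite[Theorem 1]{CMP}}]\label{t:Seidel}
Suppose that $\omega_i^\vee$ is minuscule, and let $v_i\in W$ be the shortest element with $v_i\omega_i^\vee=w_0\omega_i^\vee$. Then for all $w\in W$,
\[
\si^P_{v_i}\si^P_w=q^{\omega_i^\vee-w\inv\omega_i^\vee}\si^P_{v_iw}.
\]
\end{thm}

We use only this nonequivariant formula. Its equivariant version is corrected in \cite{CP}.

\begin{thm}[{Lam and Shimozono \cite[Proposition 11.2]{LS}}]\label{t:theta}
Let $c=q^{-\theta^\vee}\si^P_{r_\theta}\in R_P$. Then for all $w\in W$,
\begin{equation}\label{e:theta}
c\,\si_w^P=\chi(w)\,q^{-w\inv\theta^\vee}\si^P_{r_\theta w}+\sum_{i\,:\,w\inv\al_i\in\Delta_-\setminus\Delta_P}m_i\,\si^P_{s_iw},
\end{equation}
where $\chi(w)=1$ if $w\inv\theta\in\Delta_+\setminus\Delta_P$, and $\chi(w)=0$ otherwise.
\end{thm}

In \cite{LS} this is stated for $w\in W^P$, in which case the sum runs over the left descents of $w$. Both sides of \eqref{e:theta} depend only on the coset $wW_P$.

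\subsection{Exponents in $qH^*(G/B)$}
Write $\si_u\si_y=\sum N_{u,y}^{v,d}\,q^d\si_v$. Let $\sgn_k(w)$ be $1$ if $k$ is a right descent of $w$, and $0$ otherwise.

\begin{thm}[{Leung and Li \cite[Theorem 1.1]{LL2}}]\label{t:LL}
If $N_{u,y}^{v,d}\ne0$, then for all $k\in I$,
\begin{equation}\label{e:LL}
\sgn_k(v)+\ip{\al_k,d}\le\sgn_k(u)+\sgn_k(y).
\end{equation}
For any $u,y,v,d,k$ such that both sides of \eqref{e:LL} equal $2$ and $\sgn_k(v)=1$, we have
\[
N_{u,y}^{v,d}=N_{us_k,ys_k}^{v,d-\al_k^\vee}=N_{u,ys_k}^{vs_k,d}.
\]
\end{thm}

\begin{cor}\label{c:LL}
Let $d$ be an exponent of $\si_u\si_y$. Suppose that $\ip{\al_k,d}>0$ and that $k$ is not a right descent of $y$. Then $k$ is a right descent of $u$, we have $\ip{\al_k,d}=1$, and $d-\al_k^\vee$ is an exponent of $\si_{us_k}\si_y$.
\end{cor}

\begin{proof}
Choose $v$ with $N_{u,y}^{v,d}\neq0$. By \eqref{e:LL} we have $\sgn_k(u)=\ip{\al_k,d}=1$ and $\sgn_k(v)=0$. The second part of Theorem \ref{t:LL}, applied to $(u,ys_k,vs_k,d)$, gives $N_{us_k,y}^{vs_k,d-\al_k^\vee}=N_{u,y}^{v,d}$.
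\end{proof}

The next lemma is in the spirit of the filtration constructed in \cite{LL1}. We include a direct proof.

\begin{lem}\label{l:Levi}
Let $P'$ be a parabolic subgroup and let $d\in Q^\vee_{P'}$ be an exponent of $\si_u\si_y$. Then $2\height(d)\le\ell_{P'}(u)+\ell_{P'}(y)$.
\end{lem}

\begin{proof}
For some $v\in W$ with $\ell(u)+\ell(y)+\ell(v)=\dim G/B+2\height(d)$, there is a rational curve of degree $d$ meeting general translates of the Schubert varieties with classes $\si_u,\si_y,\si_v$. This curve is contracted to a point in $G/P'$. Hence the images of the three translates in $G/P'$ have a common point, and Kleiman's transversality theorem gives
\[
\ell(\pi_{P'}(u))+\ell(\pi_{P'}(y))+\ell(\pi_{P'}(v))\le\dim G/P'.
\]
Subtracting, we get $\ell_{P'}(u)+\ell_{P'}(y)+\ell_{P'}(v)\ge\dim P'/B+2\height(d)$. Now use $\ell_{P'}(v)\le\dim P'/B$.
\end{proof}

\section{Peterson's theory}

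\subsection{The strata of $X$}
We use Peterson's identifications as they are set up in \cite[Section 6]{LR}. The stratum $\Y_P$ of the Peterson variety is $\Spec qH^*(G/P)$, and its open subset $\Spec R_P$ is the stratum $X_P$ of $X$. Let $X_{P,>0}$ be the set of totally nonnegative points of $X_P$, so that $X_{B,>0}=X_{>0}$.

\begin{thm}[{Lam and Rietsch \cite[Section 9 and Proposition 11.3]{LR}}]\label{t:LR}
A real point $x$ of $X_P$ lies in $X_{P,>0}$ if and only if $\si_w^P(x)>0$ for all $w\in W^P$ and $q_i(x)>0$ for all $i\in I^P$.
\end{thm}

This is the only fact about total positivity that we need.

\subsection{The affine Grassmannian}
We follow the conventions of \cite{LS}. The affine Weyl group $W_\af=W\ltimes Q^\vee$ acts on real affine roots by
\[
wt_\la(\gamma+m\delta)=w\gamma+(m-\ip{\gamma,\la})\delta.
\]
Let $W_\af^-$ be the set of elements having no inversion in $\Delta_+$. Let $(W^P)_\af$ be the set of elements having no inversion $\gamma+m\delta$ with $\gamma\in\Delta_P$. We have $wt_\la\in W_\af^-$ exactly when $\la$ is antidominant and $w$ is minimal in its coset modulo the stabilizer of $\la$. The ring $H_*(\Gr_G)$ has a Schubert basis $\xi_g$ indexed by $g\in W_\af^-$.

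We need two results of Peterson, for which we refer to \cite[Theorem 6.3 and Section 10]{LS}. First, there are integers $j_g^a$, for $g\in W_\af^-$ and $a\in W_\af$ with $\ell(a)=\ell(g)$, such that for all $b\in W_\af^-$,
\begin{equation}\label{e:j}
\xi_g\,\xi_b=\sum_a j_g^a\,\xi_{ab}.
\end{equation}
The sum is over those $a$ with $\ell(ab)=\ell(a)+\ell(b)$ and $ab\in W_\af^-$. Second, there is a ring homomorphism $\psi_P:H_*(\Gr_G)\to R_P$ which sends $\xi_{wt_\la}$ to $q^\la\si^P_w$ if $wt_\la\in(W^P)_\af$, and to $0$ otherwise.

The following consequence lets us pass from $G/B$ to $G/P$.

\begin{lem}\label{l:lift}
Let $u\in W^P$ and $y\in W$. Every exponent of $\si^P_u\si^P_y$ is congruent modulo $Q_P^\vee$ to an exponent of $\si_u\si_y$.
\end{lem}

\begin{proof}
Choose antidominant $\la,\mu\in Q^\vee$ with stabilizers $W_P$ and $\{1\}$ respectively. Put $y_0=\pi_P(y)$ and
\[
g=ut_\la,\qquad b_0=y_0t_{N\la},\qquad b=yt_\mu,
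\]
where $N>\ell(g)$. All three lie in $W_\af^-$, and $g,b_0\in(W^P)_\af$.

Apply $\psi_P$ to the expansion \eqref{e:j} of $\xi_g\xi_{b_0}$. We see that any exponent of $\si_u^P\si_y^P$ is congruent to $y_0\inv\kappa-\la$ for some $a=vt_\kappa$ satisfying
\[
j_g^a\ne0,\qquad \ell(ab_0)=\ell(a)+\ell(b_0),\qquad ab_0\in(W^P)_\af.
\]
Let $\gamma+m\delta$ be an inversion of $a$, so that $0\le m\le\ell(a)<N$. Since the lengths add,
\[
b_0\inv(\gamma+m\delta)=y_0\inv\gamma+\bigl(m+N\ip{y_0\inv\gamma,\la}\bigr)\delta
\]
is a positive root and an inversion of $ab_0$. Hence $y_0\inv\gamma\notin\Delta_P$. Positivity of this root and $N>m$ then force $y_0\inv\gamma\in\Delta_-\setminus\Delta_P$. The set $\Delta_-\setminus\Delta_P$ is stable under $W_P$, so $y\inv\gamma\in\Delta_-$. Therefore $b\inv(\gamma+m\delta)$ has strictly positive coefficient of $\delta$.

As this holds for every inversion of $a$, we have $\ell(ab)=\ell(a)+\ell(b)$ and $ab\in W_\af^-$. So $\xi_{ab}$ occurs in $\xi_g\xi_b$ with the nonzero coefficient $j_g^a$. Applying $\psi_B$, we find that $y\inv\kappa-\la$ is an exponent of $\si_u\si_y$. It is congruent to $y_0\inv\kappa-\la$ modulo $Q_P^\vee$.
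\end{proof}

\section{Main results}

Define the \emph{quantum Schubert positive} part of $\Y_P$ by
\[
X^\q_{P,>0}=\{x\in\Y_P(\R)\mid \si_w^P(x)>0\text{ for all }w\in W^P\}.
\]
Nothing is assumed about the quantum parameters. By Lemma \ref{l:sign} below this set lies in $X_P$, so for $P=B$ it is the set $X^\q_{>0}$ of \cite{LR}.

We call $G/P$ \emph{exceptional} if $G$ has type $G_2$ and $I^P$ contains the long node $1$. There are two exceptional varieties: the full flag variety of $G_2$ and its adjoint variety.

\begin{thm}\label{t:main}
Suppose that $G/P$ is not exceptional. Then all quantum parameters are positive on $X^\q_{P,>0}$, and
\[
X^\q_{P,>0}=X_{P,>0}.
\]
\end{thm}

\begin{thm}\label{t:G2}
Suppose that $G/P$ is exceptional. Then $X^\q_{P,>0}$ has exactly two connected components, each homeomorphic to $\R^{|I^P|}$. One is $X_{P,>0}$, and $q_1$ is negative on the other.
\end{thm}

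Combining these with \cite[Theorem 7.1]{LR} settles the conjecture.

\begin{cor}
The equalities $X_{>0}=X^\af_{>0}=X^\MV_{>0}=X^\q_{>0}$ hold if and only if $G$ is not of type $G_2$.
\end{cor}

\begin{rem}
Theorem \ref{t:main} becomes false if the Schubert classes are only assumed nonnegative, even on $X_P$. The three-dimensional quadric has quantum cohomology ring $\C[h,q]/(h^4-4qh)$, with Schubert basis $1,\ h,\ h^2/2,\ h^3/2-q$. All four classes are nonnegative at the point $h=0$, $q=-1$.
\end{rem}

\section{Signs of the quantum parameters}\label{s:signs}

In this section and the next we fix a point $x\in X^\q_{P,>0}$.

\begin{lem}\label{l:sign}\
\begin{enumerate}
\item No quantum parameter vanishes at $x$. The set
\[
\Lambda=\{\la\in Q^\vee\mid q^\la(x)>0\}
\]
is a subgroup of $Q^\vee$ containing $2Q^\vee$, $Q_P^\vee$ and $\theta^\vee$.
\item Let $u,v\in W$ and $\la\in Q^\vee$. If all exponents of $q^{-\la}\si_u^P\si_v^P$ lie in $\Lambda$, then $\la\in\Lambda$.
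\end{enumerate}
\end{lem}

\begin{proof}
Since $w_0\theta<0$, formula \eqref{e:theta} shows that $\si^P_{r_\theta}\si^P_{w_0}$ is $q^{\theta^\vee}$ times a nonnegative combination of Schubert classes. Thus $q^{\theta^\vee}(x)>0$. All $m_i$ are positive, so no $q_i(x)$ is zero, and (1) follows.

In (2), the element $q^{-\la}\si_u^P\si_v^P$ is a nonnegative combination of terms that are positive at $x$. Hence $q^{-\la}(x)\si_u^P(x)\si_v^P(x)\ge0$, which gives $q^\la(x)>0$.
\end{proof}

By Theorem \ref{t:LR}, to prove Theorem \ref{t:main} it suffices to show that $\Lambda=Q^\vee$.

\begin{proof}[Proof of Theorem \ref{t:main} outside types $E_8$ and $F_4$]
Suppose first that $G$ has type $A$, $B$, $C$, $D$, $E_6$ or $E_7$. Then there is a minuscule coweight $\omega_i^\vee$. By Theorem \ref{t:Seidel}, the group $\Lambda$ contains the difference of any two elements of the orbit $W\omega_i^\vee$. Given $k\in I$, there is $\mu$ in this orbit with $\ip{\al_k,\mu}\ne0$, because the orbit spans. As $\mu$ is conjugate to a minuscule coweight, $\mu-s_k\mu=\pm\al_k^\vee$. Hence $\Lambda=Q^\vee$.

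In type $G_2$ the only nonexceptional case is $I_P=\{1\}$. Then $\Lambda$ contains $\al_1^\vee$ and $\theta^\vee=2\al_1^\vee+\al_2^\vee$, so again $\Lambda=Q^\vee$.
\end{proof}

\section{Proof of Theorem \ref{t:main} in types $E_8$ and $F_4$}

\subsection{A path and a test class}
We choose a path $i_1,\dots,i_{n-1}$ in the Dynkin diagram, which omits one node $j$. We also choose a long positive root $\nu$ and a finite set $\D\subset Q^\vee$, as follows.
\[
\begin{array}{c|c|c|c|c|c}
 &(m_1,\dots,m_n)&(i_1,\dots,i_{n-1})&j&\nu^\vee&\D\\ \hline
E_8&(2,3,4,6,5,4,3,2)&(8,7,6,5,4,3,1)&2&\al_2^\vee&\{0\}\\
F_4&(2,3,2,1)&(1,2,3)&4&\al_2^\vee+\al_3^\vee+\al_4^\vee&\{0,\nu^\vee,\omega_4^\vee\}
\end{array}
\]
In both types $\theta^\vee=\omega_{i_1}^\vee$, $m_{i_1}=2$, and $m_j$ is odd. Moreover $j$ is the only node with $\ip{\al_j,\nu^\vee}>0$. In type $F_4$ we have $\omega_4^\vee=\theta^\vee+\nu^\vee$.

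For $1\le p\le n-1$ put
\[
u_p=s_{i_1}s_{i_2}\cdots s_{i_p},\qquad u_p'=s_{i_2}\cdots s_{i_p},\qquad \beta_p=u_p\inv\theta.
\]
The only left descent of $u_p$ is $i_1$. The only right descent of $u_p$ is $i_p$, and the same holds for $u'_p$ if $p>1$. Applying the reflections one at a time gives
\begin{equation}\label{e:beta}
\beta_p^\vee=\theta^\vee-\al_{i_1}^\vee-\dots-\al_{i_p}^\vee.
\end{equation}
In particular $\beta_p$ is a positive root involving every simple root.

Let $z\in W$ be the shortest element with $z\nu=-\theta$. Equivalently, $z$ is the shortest element making $-\nu^\vee$ dominant, so
\begin{equation}\label{e:invz}
\Inv(z)=\{\gamma\in\Delta_+\mid\ip{\gamma,\nu^\vee}>0\}.
\end{equation}
The $s_i$ with $i\ne i_1$ fix $\theta$, so $i_1$ is the only left descent of $z$. Put $z'=s_{i_1}z$. Then $\Inv(z')\subset\Inv(z)$, and by \eqref{e:invz} neither $z$ nor $z'$ has a right descent other than $j$.

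\begin{prop}\label{p:exponents}
Let $u$ be one of the elements $u_p$ or $u_p'$, and let $y\in\{z,z'\}$. Then every exponent of $\si_u\si_y\in qH^*(G/B)$ lies in $\D$.
\end{prop}

\begin{proof}
We use induction on $\ell(u)$, the case $u=1$ being trivial. Let $d$ be an exponent of $\si_u\si_y$. It is a nonnegative combination of simple coroots.

We claim that $\ip{\al_k,d}\le0$ for all $k\neq j$. Suppose that this fails for some $k$. By Corollary \ref{c:LL}, the node $k$ is the right descent of $u$, and $d'=d-\al_k^\vee$ is an exponent of $\si_{us_k}\si_y$ with $\ip{\al_k,d'}=-1$. By induction $d'\in\D$. In type $E_8$ this is impossible. In type $F_4$ it forces $d'=\nu^\vee=\omega_4^\vee-\omega_1^\vee$ and $k=1$. But then $u=s_1$, so $us_k=1$ and $d'=0$. This contradiction proves the claim.

Since $j$ is not a right descent of $u$, we also have $\ip{\al_j,d}\le1$ by \eqref{e:LL}. Hence
\[
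\mu=\omega_j^\vee-d
\]
is a dominant coweight.

In type $F_4$ the coefficients of $\al_1^\vee$ in $\omega_1^\vee,\dots,\omega_4^\vee$ are $2,3,4,2$. The coefficient of $\al_1^\vee$ in $\mu$ is at most $2$, so $\mu\in\{\omega_4^\vee,\omega_1^\vee,0\}$. This says that $d\in\D$.

In type $E_8$ the coefficients of $\al_8^\vee$ in $\omega_1^\vee,\dots,\omega_8^\vee$ are $2,3,4,6,5,4,3,2$. The coefficient of $\al_8^\vee$ in $\mu$ is at most $3$, so $\mu$ is one of
\[
\omega_2^\vee,\quad\omega_7^\vee,\quad\omega_1^\vee,\quad\omega_8^\vee,\quad0,
\]
whose heights are $68,57,46,29,0$. We must exclude all but the first.

In an irreducible simply laced root system with Coxeter number $h$, exactly $h-1$ positive roots pair positively with a given simple coroot $\al^\vee$. Indeed, apart from $\al$ there are $2h-4$ roots with positive pairing, and $\gamma\mapsto\al-\gamma$ exchanges the positive and the negative ones among them. So \eqref{e:invz} gives $\ell(z)=29$. By the grading, $2\height(d)\le\ell(u)+\ell(y)\le7+29$. Thus either $d=0$ or
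\[
d=\omega_2^\vee-\omega_7^\vee=\al_1^\vee+2\al_2^\vee+2\al_3^\vee+3\al_4^\vee+2\al_5^\vee+\al_6^\vee.
\]
In the second case $d\in Q^\vee_{P'}$, where $I_{P'}=\{1,\dots,6\}$. The same count in $E_6$ gives $\ell_{P'}(y)\le\ell_{P'}(z)=11$. Lemma \ref{l:Levi} then yields $22\le7+11$, which is false. Hence $d=0$.
\end{proof}

\subsection{The remaining exponents in type $F_4$}

\begin{lem}\label{l:D}
We have $\D\subset\Lambda$.
\end{lem}

\begin{proof}
There is nothing to prove in type $E_8$. In type $F_4$ it suffices to show that $\omega_4^\vee\in\Lambda$, since $\theta^\vee\in\Lambda$ and $\nu^\vee=\omega_4^\vee-\theta^\vee$. If $I^P=\{1\}$, then $\nu^\vee\in Q_P^\vee$ and we are done. So assume that $I^P$ meets $\{2,3,4\}$. We examine the seventh power of the class $c$ from Theorem \ref{t:theta}.

First we show that $c^7$ contains a term $q^{-\omega_4^\vee}\si_v^P$. Starting from $w=1$, multiply on the left successively by
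\[
r_\theta,\quad s_1,\quad s_2,\quad s_3,\quad s_2,\quad s_1,\quad r_\theta.
\]
At each step record the root $w\inv\theta$ if the multiplier is $r_\theta$, and $-w\inv\al_i$ if it is $s_i$. In terms of the simple roots, the recorded roots have coefficients
\[
2342,\quad1342,\quad1242,\quad1232,\quad1222,\quad1122,\quad0122,
\]
and the last one is $\nu$. They are positive and involve $\al_2,\al_3,\al_4$, so none lies in $\Delta_P$. Hence each step occurs in \eqref{e:theta}. The first and last steps contribute $q^{-\theta^\vee}$ and $q^{-\nu^\vee}$. There is no cancellation, so we obtain a term as required.

Next we show that $c^7\si^P_{w_0}$ involves no quantum parameters. The coroot $\theta^\vee$ has height $8$. A simple reflection changes the height of the coroot of a long root by at most $1$, unless that root is plus or minus a simple root. So if $\ell(a)\le6$ then $a\inv\theta>0$, and therefore $\chi(aw_0)=0$. By induction on $m\le7$, formula \eqref{e:theta} shows that $c^m\si^P_{w_0}$ is a linear combination of classes $\si^P_{aw_0}$ with $\ell(a)\le m$.

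The element $c^7$ has nonnegative coefficients, and so do all products of Schubert classes. It follows that $q^{-\omega_4^\vee}\si_v^P\si^P_{w_0}$ involves no quantum parameters either. Lemma \ref{l:sign}(2) gives $\omega_4^\vee\in\Lambda$.
\end{proof}

\subsection{End of the proof}
We show by induction on $p$ that $\al_{i_p}^\vee\in\Lambda$. This is clear if $i_p\in I_P$, so suppose that $i_p\in I^P$. Then $u_p$ and $u_p'$ lie in $W^P$. Since $\beta_p\in\Delta_+\setminus\Delta_P$, formula \eqref{e:theta} gives
\[
c\,\si^P_{u_p}=q^{-\beta_p^\vee}\si^P_{r_\theta u_p}+2\,\si^P_{u_p'}.
\]
On the other hand $z\inv\theta=-\nu$ is negative, and $i_1$ is the only left descent of $z$. So \eqref{e:theta} also gives $c\,\si_z^P=\varepsilon\,\si^P_{z'}$ with $\varepsilon\in\{0,2\}$. Computing $c\,\si^P_{u_p}\si^P_z$ in two ways, we obtain
\begin{equation}\label{e:key}
q^{-\beta_p^\vee}\,\si^P_{r_\theta u_p}\,\si^P_z=\varepsilon\,\si^P_{u_p}\si^P_{z'}-2\,\si^P_{u_p'}\si^P_z.
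\end{equation}

By Proposition \ref{p:exponents} and Lemma \ref{l:lift}, every exponent of the right-hand side lies in $\D+Q_P^\vee$. This set is contained in $\Lambda$ by Lemma \ref{l:D}. Applying Lemma \ref{l:sign}(2) to the left-hand side, we get $\beta_p^\vee\in\Lambda$. Now \eqref{e:beta}, the inductive hypothesis and $\theta^\vee\in\Lambda$ show that $\al_{i_p}^\vee\in\Lambda$.

Thus $\Lambda$ contains $\al_i^\vee$ for all $i\ne j$. It contains $\theta^\vee$, and hence $m_j\al_j^\vee$. Since $m_j$ is odd and $2Q^\vee\subset\Lambda$, it contains $\al_j^\vee$ too. So $\Lambda=Q^\vee$, and the proof of Theorem \ref{t:main} is complete.\qed

\section{Proof of Theorem \ref{t:G2}}

Let $G$ have type $G_2$, with $\al_1$ long. Write $(k,l)$ for $k\al_1^\vee+l\al_2^\vee$. For $1\le k\le6$, let $a_k$ and $b_k$ be the Schubert classes of the elements of length $k$ with a reduced word ending in $s_1$ and in $s_2$ respectively. Thus $a_6=b_6=\si_{w_0}$.

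\subsection{The full flag variety}
The coroots in the first sum of \eqref{e:Chev} are as follows. The step from $a_k$ to $b_{k+1}$ has coroot $(0,1)$, and the step from $b_k$ to $a_{k+1}$ has coroot $(1,0)$. For $k=1,2,3,4$, the step from $a_k$ to $a_{k+1}$ has coroot $(3,1),(2,1),(3,2),(1,1)$, and the step from $b_k$ to $b_{k+1}$ has coroot $(1,1),(3,2),(2,1),(3,1)$. In the second sum only $(1,0),(0,1),(1,1),(2,1)$ can occur. Their reflections are $s_1$, $s_2$, $s_2s_1s_2$ and $s_1s_2s_1s_2s_1$. We obtain
\begin{equation}\label{e:G2}
\begin{aligned}
a_1^2&=3a_2+q_1,& a_1b_1&=a_2+b_2,\\
a_1a_2&=2a_3+q_1b_1,& a_1b_2&=a_3+3b_3,\\
a_1a_3&=3a_4+q_1b_2,& a_1b_3&=a_4+2b_4+q_1q_2,\\
a_1a_4&=a_5+q_1b_3,& a_1b_4&=a_5+3b_5+q_1q_2a_1,\\
a_1a_5&=q_1b_4+2q_1^2q_2,\qquad& a_1b_5&=b_6+q_1q_2a_2,\\
b_1^2&=b_2+q_2.
\end{aligned}
\end{equation}

These eleven relations present $qH^*(G/B)$, by the standard argument of \cite{ST}. Namely, the graded algebra that they define reduces modulo $(q_1,q_2)$ to
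\[
\C[a_1,b_1]/(a_1^2-3a_1b_1+3b_1^2,\ a_1^6),
\]
which has dimension $12$. So this algebra is generated by $12$ elements as a $\C[q_1,q_2]$-module. It surjects onto the free module $qH^*(G/B)$ of rank $12$, and the surjection must be an isomorphism. The real points of $\Y_B$ are therefore exactly the real solutions of \eqref{e:G2}.

The grading gives an action of $\R_{>0}$ that preserves all signs, and we use it to normalize $a_1=1$. The ten equations other than the one for $a_1a_5$ then determine all the variables in terms of $q_1$ and $b_1$. In particular $a_2=(1-q_1)/3$. After substitution, the equation for $a_1a_5$ becomes
\begin{equation}\label{e:curve}
3(q_1b_1+a_2)^2=(4+8q_1)\,a_2^2.
\end{equation}
At a Schubert positive point $a_2\neq0$, and $q_1\ne0$ by Lemma \ref{l:sign}. Put
\[
t=-1-\frac{q_1b_1}{a_2},\qquad D=4-3t^2,\qquad e=4-t^2,\qquad r=2+t.
\]
Equation \eqref{e:curve} says that $q_1=-D/8$. Solving for the other variables gives
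\begin{equation}\label{e:param}
\begin{gathered}
q_1=-\frac D8,\qquad q_2=\frac{er^4}{8D^2},\\
a_2=\frac e8,\qquad a_3=\frac{er}{16},\qquad a_4=\frac{er^2}{64},\qquad a_5=\frac{er^3}{128},\\
b_1=\frac{e(1+t)}{D},\qquad b_2=\frac{er(2+3t)}{8D},\qquad b_3=\frac{ter^2}{16D},\\
b_4=\frac{ter^3}{32D},\qquad b_5=\frac{ter^4}{128D},\qquad b_6=\frac{er^4(4+4t-t^2)}{512D}.
\end{gathered}
\end{equation}
Conversely, these values together with $a_1=1$ solve \eqref{e:G2} for every real $t$ with $D\neq0$.

The inequalities $a_2>0$ and $b_3>0$ hold exactly when $|t|<2$ and $tD>0$, that is, when
\[
-2<t<-\frac2{\sqrt3}\qquad\text{or}\qquad 0<t<\frac2{\sqrt3}.
\]
On both intervals $e$ and $r$ are positive. The five quantities $D$, $t$, $1+t$, $2+3t$ and $4+4t-t^2$ are all negative on the first interval and all positive on the second. So all Schubert classes are positive on both intervals, and so is $q_2$.

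It follows that $X^\q_{>0}$ is homeomorphic to the product of $\R_{>0}$ with the union of the two intervals. On the first interval $q_1>0$, and this component is $X_{>0}$ by Theorem \ref{t:LR}. On the second interval $q_1<0$. This proves Theorem \ref{t:G2} for $P=B$.

The point mentioned in the introduction is $t=1$. There $(q_1,q_2)=(-\tfrac18,\tfrac{243}8)$ and
\[
(a_1,\dots,a_5)=\left(1,\tfrac38,\tfrac9{16},\tfrac{27}{64},\tfrac{81}{128}\right),\qquad
(b_1,\dots,b_6)=\left(6,\tfrac{45}8,\tfrac{27}{16},\tfrac{81}{32},\tfrac{243}{128},\tfrac{1701}{512}\right).
\]

\subsection{The adjoint variety}
Let $I^P=\{1\}$. We denote the Schubert classes of $G/P$ again by $1,a_1,\dots,a_5$. The parameter $q_1$ now has degree $3$, and \eqref{e:Chev} gives
\begin{gather*}
a_1^2=3a_2,\qquad a_1a_2=2a_3+q_1,\qquad a_1a_3=3a_4+q_1a_1,\\
a_1a_4=a_5+q_1a_2,\qquad a_1a_5=q_1a_3+2q_1^2.
\end{gather*}
As before these relations form a presentation. With $a_1=1$ they are equivalent to
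\[
a_2=\frac13,\quad a_3=\frac{1-3q_1}6,\quad a_4=\frac{1-9q_1}{18},\quad a_5=\frac{1-15q_1}{18},\quad 27q_1^2+18q_1=1.
\]
The two roots $q_1=(-3\pm2\sqrt3)/9$ are both less than $1/15$, so both give Schubert positive points. Thus $X^\q_{P,>0}$ consists of two $\R_{>0}$-orbits. The one with $q_1>0$ is $X_{P,>0}$, by Theorem \ref{t:LR}, and $q_1<0$ on the other. This completes the proof of Theorem \ref{t:G2}.\qed

\begin{rem}
One can locate the step at which the argument for $E_8$ and $F_4$ breaks down. In type $G_2$ the path consists of the node $1$, and the test class $\si_z$ is $b_4$. The product $a_1b_4$ in \eqref{e:G2} has the exponent $\al_1^\vee+\al_2^\vee$, and there is no counterpart of Lemma \ref{l:D} to determine the sign of $q_1q_2$.
\end{rem}

\end{document}
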